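\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\piv}{\operatorname{piv}}
\newcommand{\Zend}{Z_{\mathrm{end}}}
\newcommand{\Zmid}{Z_{\mathrm{mid}}}
\newcommand{\lift}[1]{\underline{#1}}
\newcommand{\relpos}[1]{\xrightarrow{#1}}
\newcommand{\newword}[1]{\emph{\textbf{#1}}}

\title{Splicing braid varieties by a change of slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

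\begin{document}

\begin{abstract}
For a positive braid $\beta$, Gorsky, Kim, Scroggin and Simental covered the braid variety $X(\beta)$ by open sets $\CU_{r_1,w}$ and proved that each of them is a product of two braid varieties. We give a short proof of their theorem: the open set and the product are two slices of a single action of the unitriangular group. The proof uses only linear algebra, and it produces their splicing map together with a formula for its inverse. Granted the standard description of Schubert cells, it works in arbitrary type.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we give an elementary proof of the splicing theorem for braid varieties, the main result of Gorsky, Kim, Scroggin and Simental in \cite{GKSS}.

\subsection{Splicing braid varieties}

Let $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$ be a positive braid word on $k$ strands. A \newword{chain of type $\beta$} is a sequence $(\CF^0,\dots,\CF^r)$ of complete flags in $\C^k$ such that, for each $j$, the flags $\CF^{j-1}$ and $\CF^j$ differ in their subspace of dimension $i_j$ and nowhere else. The \newword{braid variety} $X(\beta)$ consists of the chains of type $\beta$ that start at the standard flag $\CF^{\std}$ and end at the antistandard flag $\CF^{\ant}$.

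Cut the word as $\beta=\beta^1\beta^2$, where $\beta^1$ has $r_1$ letters. For $w\in S_k$, let $\lift{w}$ be the braid word given by any reduced expression of $w$, and let $\CF(w)$ be the coordinate flag of $w$. Writing $w_0$ for the longest permutation and $\pitchfork$ for transversality, consider the open set
\[
\CU_{r_1,w}:=\left\{(\CF^0,\dots,\CF^r)\in X(\beta)\mid \CF^{r_1}\pitchfork\CF(w_0w)\right\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{GKSS}}]\label{thm:main}
Let $1\le r_1\le r$ and $w\in S_k$. Then there is an isomorphism of algebraic varieties
\[
\Psi_{r_1,w}:X\left(\lift{w^{-1}w_0}\,\beta^1\right)\times X\left(\beta^2\lift{w}\right)\xrightarrow{\ \cong\ }\CU_{r_1,w}.
\]
\end{theorem}

We need no hypothesis on the Demazure product of $\beta$, and the two sides are allowed to be empty. The proof can be read off the following diagram, where dashed arrows are chains and solid arrows are relative positions:
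\begin{equation}\label{eq:diagram}
\begin{tikzcd}[column sep=huge,row sep=large]
\CG^0 \arrow[r,dashed,"\beta^1"] & \CG^{r_1} \arrow[r,dashed,"\beta^2"] & \CG^r \arrow[dl,"w"]\\
& \CF^{\std} \arrow[ul,"w^{-1}w_0"] \arrow[u,"w_0"] &
\end{tikzcd}
\end{equation}
The group $N$ of upper unitriangular matrices acts on such configurations. Exactly one element of $N$ makes both end flags $\CG^0,\CG^r$ coordinate flags, and what remains is a point of $\CU_{r_1,w}$. Exactly one element of $N$ makes the middle flag $\CG^{r_1}$ a coordinate flag, and what remains is a pair of independent triangles, which are points of the two braid varieties. So both sides of Theorem \ref{thm:main} parametrize the same set of orbits.

\subsection{Connections to other work}

The theorem, the map, and the idea of cutting a closed chain along a transverse pair of flags are due to \cite{GKSS}. In that paper the two halves of the chain are moved by elements of $\GL(k)$ which the flags determine only up to a diagonal matrix. The proof of \cite[Theorem 5.2]{GKSS} removes this ambiguity in coordinates. It lifts chains to products of braid matrices, introduces auxiliary functions from the braid matrix of $\lift{w_0}$, takes an LU decomposition, and slides triangular matrices through the products. The inverse is then built separately, with its own normalization, and the last verifications are left to the reader. A variant using weighted flags is suggested in \cite[Remark 5.3]{GKSS}. In \eqref{eq:diagram} the reference flag stays fixed and only $N$ acts, so no diagonal ambiguity arises. We therefore need neither braid matrices nor weighted flags, and the two maps are inverse to each other because they preserve orbits.

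For open Richardson varieties, that is, when $\beta^1$ and $\beta^2$ are reduced, a product decomposition was known earlier. It comes from the refinement by Knutson, Woo and Yong \cite[Lemma 2.1]{KWY} of a lemma of Kazhdan and Lusztig \cite[Lemma A.4]{KL}; see also Bao--He \cite[Section 3.3]{BH} and Eberhardt--Stroppel \cite[Section 3]{ES}. These are the arguments closest to ours. In particular, the statement of Lemma \ref{lem:pair} below is not new: up to inversion and conjugation, it is the case of \cite[Lemma 2.2]{KWY} used in that paper. It is proved there by an induction through the center of a unipotent group, and again in type $A$ by an induction on row operations. We read it off the classical basis attached to two transverse flags. Lemma \ref{lem:reduced} is also standard, and we prove it only to be self-contained. Our contribution is the deduction of Theorem \ref{thm:main}, for all braids, by comparing two slices.

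More recently, Mizuno \cite{Miz} recovered two families of splicing maps, with $w=w_0$ and $w=e$, from a splitting of open strata in double Bott--Samelson cells, and proved that they are quasi-cluster isomorphisms. We do not address the cluster-theoretic results and conjectures of \cite{GKSS}.

\subsection{Organization of the paper}

Section \ref{sec:background} fixes conventions and proves two lemmas on Schubert cells. In Section \ref{sec:map} we prove Theorem \ref{thm:main} as Theorem \ref{thm:slices}; no outside result is used up to that point. Section \ref{sec:comparison} checks that the isomorphism is the one of \cite{GKSS}, and Section \ref{sec:type} treats other reductive groups.

\subsection{Notations}

We put $[i]=\{1,\dots,i\}$ and $v[i]=\{v(1),\dots,v(i)\}$, and identify $v\in S_k$ with the matrix $e_i\mapsto e_{v(i)}$. Matrices act on chains flag by flag. Varieties are complex and reduced. A sum or intersection of two regularly varying subspaces varies regularly as long as its dimension is constant, being the image or kernel of a bundle map of constant rank.

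\section{Background}\label{sec:background}

\subsection{Flags and relative position}

We write $F_i$ for the $i$-dimensional subspace of a flag $\CF$. For $M\in\GL(k)$, the flag $\CF(M)$ has its $i$-th subspace spanned by the first $i$ columns of $M$. Thus $\CF^{\std}=\CF(e)$ consists of the subspaces $E_j=\langle e_1,\dots,e_j\rangle$, and $\CF^{\ant}=\CF(w_0)$. Relative position is the $\GL(k)$-invariant relation
\[
\CF\relpos{v}\CF'\quad\Longleftrightarrow\quad \dim(F_j\cap F'_i)=\#\left([j]\cap v[i]\right)\ \text{ for all } i,j.
\]
Position $s_i$ means that the flags differ exactly in dimension $i$, and position $w_0$ means $\CF\pitchfork\CF'$. Both of these relations are symmetric.

The \newword{pivot} of a nonzero vector is the index of its last nonzero coordinate. For a subspace $V$, let $\piv(V)$ be the set of pivots of its nonzero vectors. These are the indices $j$ at which $E_j\cap V$ grows, so
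\begin{equation}\label{eq:pivots}
\dim(E_j\cap V)=\#\left([j]\cap\piv(V)\right),\qquad \dim V=\#\piv(V).
\end{equation}
Hence the \newword{Schubert cell} of $v$ is
\[
C_v:=\{\CF\mid\CF^{\std}\relpos{v}\CF\}=\{\CF\mid \piv(F_i)=v[i]\text{ for all }i\}.
\]
It contains $\CF(v)$ and is stable under $N$, and $C_e$ is the single point $\CF^{\std}$.

\subsection{Reduced words}

\begin{lemma}\label{lem:reduced}
Taking the last flag is an isomorphism from the variety of chains of type $\lift{v}$ starting at $\CF^{\std}$ onto $C_v$.
\end{lemma}

\begin{proof}
We use induction on the length of $v$, the case $v=e$ being clear. Let $\sigma_i$ be the last letter of $\lift{v}$ and put $v'=vs_i$, so that $a:=v'(i)<v'(i+1)$. Note that $v[j]=v'[j]$ for $j\ne i$. Let $\CF\in C_{v'}\cup C_v$. A subspace $V$ with $F_{i-1}\subsetneq V\subsetneq F_{i+1}$ has pivot set $v'[i]$ or $v[i]$. By \eqref{eq:pivots}, the first case occurs precisely when $E_a\cap V=E_a\cap F_{i+1}$, that is, when $V$ is the $i$-dimensional space $F_{i-1}+(E_a\cap F_{i+1})$. So changing the $i$-th subspace of a flag in $C_{v'}$ always gives a flag in $C_v$, and each flag in $C_v$ arises in this way from a unique flag in $C_{v'}$, which depends on it regularly.
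\end{proof}

\subsection{Transverse flags}

\begin{lemma}\label{lem:pair}
For every $v\in S_k$, the following map is an isomorphism:
\[
N\to C_v\times C_{vw_0},\qquad n\mapsto\left(n\CF(v),\,n\CF(vw_0)\right).
\]
In particular, taking $v=w_0$, so is the map $N\to C_{w_0}$, $n\mapsto n\CF^{\ant}$.
\end{lemma}

\begin{proof}
Let $(\CF,\CF')\in C_v\times C_{vw_0}$. The space $L_i:=F_i\cap F'_{k+1-i}$ is nonzero for dimension reasons, and
\[
\piv(L_i)\subseteq\{v(1),\dots,v(i)\}\cap\{v(i),\dots,v(k)\}=\{v(i)\}.
\]
So $L_i$ is a line, spanned by a unique vector $x_i\in e_{v(i)}+E_{v(i)-1}$, and $x_i$ depends regularly on $(\CF,\CF')$. A preimage $n\in N$ of $(\CF,\CF')$ must send $e_{v(i)}$ into $L_i$, hence to $x_i$. Conversely, the matrix defined by $ne_{v(i)}=x_i$ lies in $N$. It is a preimage because $x_1,\dots,x_i$ is a basis of $F_i$ and $x_i,\dots,x_k$ is a basis of $F'_{k+1-i}$.
\end{proof}

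\section{Splicing braid varieties}

\subsection{The splicing map}\label{sec:map}

Put $u:=w^{-1}w_0$, so that $uw_0=w^{-1}$. The configurations \eqref{eq:diagram} form the variety
\[
Z:=\left\{\text{chains }(\CG^0,\dots,\CG^r)\text{ of type }\beta\mid \CG^0\in C_u,\ \CG^{r_1}\in C_{w_0},\ \CG^r\in C_{uw_0}\right\},
\]
on which $N$ acts. It has two closed subvarieties
\[
\Zend:=\left\{\CG^0=\CF(u),\ \CG^r=\CF(uw_0)\right\},\qquad \Zmid:=\left\{\CG^{r_1}=\CF^{\ant}\right\}.
\]

\begin{theorem}\label{thm:slices}
There are isomorphisms of algebraic varieties
\begin{equation}\label{eq:slices}
\CU_{r_1,w}\ \cong\ \Zend\ \cong\ \Zmid\ \cong\ X\left(\lift{u}\,\beta^1\right)\times X\left(\beta^2\lift{w}\right).
\end{equation}
\end{theorem}

\begin{proof}
We take the three isomorphisms in order.

{\it Step 1: Translation.} The matrix $u$ sends $\CF^{\std}$, $\CF^{\ant}$, $\CF(w_0w)$ to $\CF(u)$, $\CF(uw_0)$, $\CF^{\std}$ respectively. Since $C_{w_0}$ is the set of flags transverse to $\CF^{\std}$, we get $u\,\CU_{r_1,w}=\Zend$.

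{\it Step 2: Change of slice.} Let $\CG\in Z$. By Lemma \ref{lem:pair} applied to $(\CG^0,\CG^r)$, a unique element of $N$ moves $\CG$ into $\Zend$. By the same lemma applied to $\CG^{r_1}$, a unique element of $N$ moves $\CG$ into $\Zmid$. Both elements depend regularly on $\CG$, so we obtain morphisms $\Zmid\to\Zend$ and $\Zend\to\Zmid$. They are mutually inverse, since they preserve orbits and each orbit meets each of the two subvarieties once.

{\it Step 3: Cutting.} A point of $\Zmid$ is a pair consisting of a chain of type $\beta^1$ from a flag in $C_u$ to $\CF^{\ant}$, and a chain of type $\beta^2$ from $\CF^{\ant}$ to a flag in $C_{w^{-1}}$. Lemma \ref{lem:reduced} identifies the chains of the first kind with $X(\lift{u}\,\beta^1)$. The reverse of $\lift{w}$ is a reduced word for $w^{-1}$, so the same lemma, read backwards, identifies the chains of the second kind with the chains of type $\beta^2\lift{w}$ from $\CF^{\ant}$ to $\CF^{\std}$. Multiplication by $w_0$ exchanges these two flags, and so identifies the latter chains with $X(\beta^2\lift{w})$.
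\end{proof}

This proves Theorem \ref{thm:main}. We write $\Phi_{r_1,w}$ for the composition \eqref{eq:slices} from left to right, and $\Psi_{r_1,w}$ for its inverse.

\begin{remark}
The proof gives a formula for $\Psi_{r_1,w}$. Take the $\beta^1$-part of the first chain and $w_0$ times the $\beta^2$-part of the second, and join them at $\CF^{\ant}$ into a chain $\CG$. Let $x_i$ be the vector spanning $G^0_i\cap G^r_{k+1-i}$ whose last nonzero coordinate is $1$. In the notation of Lemma \ref{lem:pair}, the matrix with columns $x_1,\dots,x_k$ is $nu$, so the spliced chain is
\[
(x_1\,|\,\cdots\,|\,x_k)^{-1}\,\CG\in\CU_{r_1,w}.
\]
\end{remark}

\begin{example}
Let $k=2$, and identify the line through $pe_1+e_2$ with $p\in\C\cup\{\infty\}$. Then $\CF^{\std}=\infty$, $\CF^{\ant}=0$, and $N$ acts by translations. For $w=w_0$, the variety $Z$ consists of sequences $(\infty,p_1,\dots,p_r)$ with distinct neighbors and with $p_{r_1},p_r$ finite. The slices are $p_r=0$ and $p_{r_1}=0$. One passes from the first to the second by subtracting $p_{r_1}$ from every entry, and back by subtracting the last entry.
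\end{example}

\subsection{Comparison to the original construction}\label{sec:comparison}

The map of \cite[Theorem 5.2]{GKSS} is defined as follows. Given a point of $\CU_{r_1,w}$, write $\CF^{r_1}=\CF(w_0ww_0L)$ with $L$ lower unitriangular, and set
\[
g_2=(w_0ww_0L)^{-1},\qquad g_1=w_0g_2.
\]
The first component is $g_1(\CF^0,\dots,\CF^{r_1})$, preceded by a chain of type $\lift{u}$ starting at $\CF^{\std}$. The second is $g_2(\CF^{r_1},\dots,\CF^r)$, followed by a chain of type $\lift{w}$ ending at $\CF^{\ant}$.

\begin{proposition}
This map coincides with $\Phi_{r_1,w}$.
\end{proposition}

\begin{proof}
We have $g_1=(w_0L^{-1}w_0)u\in Nu$ and $g_1\CF^{r_1}=\CF^{\ant}$. By the uniqueness in Step 2, Steps 1 and 2 together multiply the chain by $g_1$. Step 3 multiplies its second half further by $w_0$, and $w_0g_1=g_2$. The added chains of types $\lift{u}$ and $\lift{w}$ agree by the uniqueness in Lemma \ref{lem:reduced}.
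\end{proof}

\subsection{Arbitrary type}\label{sec:type}

It is pointed out in \cite[Remark 1.2]{GKSS} that the theorem is not special to type $A$, and neither is the proof above. Let $G$ be a connected complex reductive group with opposite Borel subgroups $B,B_-$, whose unipotent radicals are $N,N_-$. Choose a representative $\dot v\in G$ for each element $v$ of the Weyl group. Flags are now points of $G/B$, with $\CF(v)=\dot vB$, and $gB\relpos{v}g'B$ means $g^{-1}g'\in B\dot vB$. Chains are defined by $\CF^{j-1}\relpos{s_{i_j}}\CF^j$, and $C_v=B\dot vB/B$.

Put $N_v:=N\cap\dot vN_-\dot v^{-1}$, which is the stabilizer of $\CF(vw_0)$ in $N$. We use three textbook facts about the Bruhat decomposition \cite[Section 8.3]{Spr}:
\begin{enumerate}
\item The last flag identifies the variety of chains of type $\lift{v}$ starting at $\CF(e)$ with $C_v$.
\item The map $N_v\to C_v$, $q\mapsto q\CF(v)$, is an isomorphism of varieties.
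\item Multiplication $N_{vw_0}\times N_v\to N$ is an isomorphism of varieties.
\end{enumerate}

\begin{proposition}
Theorem \ref{thm:main} holds for $G$.
\end{proposition}

\begin{proof}
Fact (1) is Lemma \ref{lem:reduced}. For Lemma \ref{lem:pair} we use the factorization argument of \cite[Section 3.1]{ES}. By (2), a point of $C_v\times C_{vw_0}$ is $(q\CF(v),p\CF(vw_0))$, where $q\in N_v$ and $p\in N_{vw_0}$ depend regularly on the point. Its preimages in $N$ form the set $qN_{vw_0}\cap pN_v$. By (3), we can write $q^{-1}p=p'q'$ with $p'\in N_{vw_0}$ and $q'\in N_v$, uniquely and regularly. So $qp'$ is the only preimage, and it depends regularly on the point. The proof of Theorem \ref{thm:slices} now applies, with $\dot u$ and $\dot w_0$ in place of the matrices $u$ and $w_0$.
\end{proof}

\end{document}
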